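\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\X}{\mathbf{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pj}{\operatorname{Pj}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\SE}{\operatorname{SE}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nf}[1]{\|#1\|_{(4)}}

\title{The number of omitted confounders for which measured covariates can adjust: an $m\log m$ law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benchmarking uses measured covariates as a guide to omitted ones. This paper determines how far that guidance reaches when the $m$ measured covariates are a random sample from a list of $K$, no few of which dominate the regression of treatment on the list. The treatment coefficient adjusted for all $K$ covariates can be estimated consistently if and only if $K=o(m\log m)$. In particular, the fraction measured may tend to zero. The estimator needs no assumption about the correlations among the covariates and no model for the outcome, and it yields sensitivity intervals that contain the confidence limits of the unavailable regression. Beyond the threshold every method fails, even with infinitely many subjects. Under a tail condition on the covariates, the same number of measurements determines the average treatment effect when the propensity score is logistic or probit.
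\end{abstract}

\section{Introduction}

\subsection{Methodological context.}
An observational study seldom records every variable for which it ought to adjust. Its authors hope that the covariates they did record offer some protection against those they did not, both as correlates of the missing variables and as examples of what such variables are like. It is natural to ask how much protection this can amount to.

Sensitivity analysis, from Cornfield et al.\ (1959) onward, converts suppositions about an omitted confounder into changes in an inference. For linear regression, Hosman, Hansen and Holland (2010) give the conversion in closed form, for confidence limits as well as estimates. Like Imbens (2003), they calibrate the suppositions against measured covariates, a practice they call benchmarking. Their intervals are valid provided the benchmarks lead to accurate guesses, and they leave open when that is so. Oster (2019), Cinelli and Hazlett (2020) and Diegert, Masten and Poirier (2022) make the comparison formal, but the analyst must still postulate how strong the omitted variables are, collectively, relative to the measured ones.

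The usual rationale for such comparisons is that of Altonji, Elder and Taber (2005): the measured covariates resemble a random sample from a long list of individually weak ones. Altonji et al.\ (2011) build interval estimators on this idea, under further restrictions on the covariates such as a factor model. Diegert, Masten and Poirier (2025), also restricting the covariances, show that with half the list sampled some popular sensitivity parameters concentrate at 1, whereas Oster's can converge to any number. Correlation is the source of the difficulty. The contribution of a covariate depends on which others are present, so the effect of the omitted ones is not a total that can be estimated by scaling up a sample.

This paper finds how long a list $m$ measured covariates can stand in for when correlations are unrestricted. First, a list of length $K=o(m\log m)$ can be adjusted for, with error of order $\{K/(m\log K)\}^{1/2}$, whatever the outcome variable (Section~\ref{sec:est}). Second, no longer list can be (Section~\ref{sec:lower}). Third, the error bound gives sensitivity intervals with guaranteed coverage (Section~\ref{sec:int}). Fourth, the conclusion extends from regression coefficients to average treatment effects under nonlinear propensity scores (Section~\ref{sec:ps}).

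The threshold has a precedent in the estimation of unseen species [Good and Toulmin (1956); Valiant and Valiant (2011); Orlitsky, Suresh and Wu (2016); Wu and Yang (2018)]. That problem corresponds to the special case in which any two covariates are either identical or uncorrelated. In regression the closest technical antecedent is Kong and Valiant (2018), who estimate explained variance from few subjects by estimating a polynomial in the covariance matrix. They observe every covariate and need a bound on that matrix's largest eigenvalue.

\subsection{The sampling model.}
Regard the outcome $Y$, the treatment $Z$ and the covariates $X_1,\dots,X_K$ as elements of a real Hilbert space $H$. They may be centered columns of data, with the sample covariance as inner product, or centered random variables. The covariates are scaled so that $\|X_j\|\le1$. Write $\X u=\sum_j u_jX_j$ for $u\in\R^K$, and $\X^*$ for the adjoint map. Let $\Pj$ be the projection onto the span of all the covariates, and put $h^\perp=h-\Pj h$. Assuming $Z^\perp\ne0$, the $Z$-coefficient in the \emph{long regression}, of $Y$ on $Z$ and all $K$ covariates, is
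\begin{equation}\label{eq:beta}
\beta=\ip{Z^\perp}{Y}/\ip{Z^\perp}{Z}.
\end{equation}
The analyst knows $K$ and observes $Y$, $Z$ and $(X_j)_{j\in S}$, where $S$ is a simple random sample of size $m$ from $\{1,\dots,K\}$. Unless otherwise stated, probabilities refer to $S$ and to the analyst's own randomization.

If a single covariate carried all the confounding, it would be missed with probability $1-m/K$, so some condition is needed. Write $|\cdot|_p$ for the $\ell^p$ norm. For $B>0$ and $0<a\le1/4$, call $\gamma\in\R^K$ \emph{$(B,a)$-diffuse} if
\[
|\gamma|_2\le B\qquad\text{and}\qquad|\gamma|_4\le BK^{-a}.
\]
The condition will be that $\Pj Z$ equals, or is near, $\X\gamma$ for such a $\gamma$. The familiar scaling $|\gamma_j|\le B/\sqrt K$ gives $a=1/4$. Only the coefficients in the regression of $Z$ on the whole list are restricted. Individual covariates may be strongly correlated with $Z$, and the covariates' correlation matrix may be singular or have eigenvalues of order $K$.

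\subsection{An example, and a first calculation.}\label{sec:ex}
Let $U_1,\dots,U_k$ be independent standard normal traits. Trait $i$ has $N_i$ indicators on the list, each of the form $(U_i+\text{noise})/\sqrt2$ with its own standard normal noise. With $e$ a further standard normal variable, let
\begin{equation}\label{eq:ex}
U=k^{-1/2}\sum_iU_i,\qquad Z=\theta U+(1-\theta^2)^{1/2}e,\qquad Y=U.
\end{equation}
Given $n_i$ of its indicators, trait $i$ has residual variance $1/(1+n_i)$. Adjusting for those indicators therefore gives the $Z$-coefficient
\begin{equation}\label{eq:exbeta}
\frac{\theta v}{1-\theta^2+\theta^2v},\qquad v=\frac1k\sum_i\frac1{1+n_i}.
\end{equation}
If $k$ is proportional to $K$ and $m/K\to0$, the measured covariates give $v\ge1-m/k\to1$. Ordinary regression adjustment is then asymptotically no better than no adjustment. Even so, the measured covariates determine the fully adjusted coefficient, as long as $m/K$ tends to zero more slowly than $1/\log K$.

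\section{Effect estimates adjusting for unmeasured covariates}\label{sec:est}

By \eqref{eq:beta}, it would be enough to know $Z^\perp$. In general no combination of observed variables is close to it. We shall instead build one whose error is spread over so many directions that it hardly correlates with any variable fixed in advance. For the construction, suppose $m\le K\le m\log K$, with $K$ large.

\subsection{A substitute for the treatment residual.}\label{sec:constr}
From $S$ one can generate $m$ \emph{independent} uniform draws from $\{1,\dots,K\}$, all lying in $S$. Put $S$ in random order, draw $m$ independent uniform labels, and replace the $i$th distinct label, wherever it occurs, by the $i$th member of $S$. This amounts to a uniformly random relabeling, which leaves the distribution of the sequence unchanged. Set
\[
\Lambda=64(K/m)\log K,\qquad d=\lceil(a/6)\log K\rceil,\qquad\delta=BK^{-a}.
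\]

The first $m_0=\lceil m/2\rceil$ draws, $J_1,\dots,J_{m_0}$, form a \emph{pilot}. Define
\[
M=\Bigl(I+\sum_{l\le m_0}X_{J_l}\otimes X_{J_l}\Bigr)^{-1},\qquad A=\Lambda^{-1}\X^*M\X,
\]
where $(x\otimes x)h=\ip xhx$. Thus $Mh$ is the residual from a ridge regression of $h$ on the pilot covariates. Note that $0\preceq M\preceq I$, that $M$ preserves the span of the covariates and that $Mh^\perp=h^\perp$.

From the other draws form $d+1$ batches of size $m_1=\lfloor(m-m_0)/(d+1)\rfloor$, and put $r=K/m_1$. Let $D_t$ be the $K\times K$ diagonal matrix whose $j$th entry is $r$ times the number of occurrences of $j$ in batch $t$. The $D_t$ are independent with mean $I$. For large $K$,
\begin{equation}\label{eq:sizes}
1\le r\le\Lambda\le64\log^2K\le K.
\end{equation}

For a sequence $x=(x_0,\dots,x_d)$ in $\R^K$ with $x_0=0$, write
\[
w_t(x)=\frac{tx_{t-1}+\sum_{s<t}sx_s}{t+1},\qquad u(x)=\frac{2\sum_{s\le d}sx_s}{d(d+1)}.
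\]
Let $\kappa_t=B^2/(20^t\delta)^4$, and let $\Sh_t(x)$ be the minimizer of $\frac12|v-x|_2^2+\kappa_t|v|_4^4$. It shrinks each coordinate $x_j$ separately, to the real root of $v+4\kappa_tv^3=x_j$. Given an input $T\in H$, put $v_0=0$ and
\begin{align}
v_t&=\Sh_t\Bigl(v_{t-1}+\frac t{2\Lambda}\X^*MT-AD_tw_t(v)\Bigr),\qquad t=1,\dots,d,\label{eq:rec}\\
\Res(T)&=M\{T-\X D_{d+1}u(v)\}.\label{eq:res}
\end{align}
Each $D_t$ vanishes outside $S$, so the coordinates of $v_t$ in $S$ can be computed from observed inner products, and \eqref{eq:res} uses no others. Hence $\Res(T)$ is a linear combination of $T$ and the measured covariates, computable in time polynomial in $m$. The estimate of $\beta$ uses the result as an instrument:
\[
\tilde Z=\Res(Z),\qquad\tilde\beta=\ip{\tilde Z}{Y}/\ip{\tilde Z}{Z}.
\]

\subsection{The bias that remains.}
The outcome plays no part in the construction of $\tilde Z$, and the following bound applies to every outcome alike.

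\begin{proposition}\label{prop:upper}
Let $m\le K\le m\log K$, with $K$ exceeding a constant that depends only on $a$. Suppose $\|\Pj Z-\X\gamma\|\le\eta$ for some $(B,a)$-diffuse $\gamma$, and put
\begin{equation}\label{eq:eps}
\varepsilon=2\eta+\frac{272B}{a}\Bigl(\frac K{m\log K}\Bigr)^{1/2}.
\end{equation}
There is an event $\mathcal P$, of probability at least $1-1/K$, such that for every $h\in H$
\[
\E\bigl[\ip{\tilde Z-Z^\perp}{h}^2\bigm|\mathcal P\bigr]\le\varepsilon^2\|h\|^2 .
\]
\end{proposition}

Section~\ref{sec:basis} contains the proof. Since $\ip{Z^\perp}{Y-\beta Z}=0$,
\begin{equation}\label{eq:err}
\tilde\beta-\beta=\frac{\ip{\tilde Z-Z^\perp}{Y-\beta Z}}{\|Z^\perp\|^2+\ip{\tilde Z-Z^\perp}{Z}}.
\end{equation}
So $\tilde\beta-\beta=O_P(\varepsilon)$ as $\varepsilon\to0$, provided $\|Y\|$, $\|Z\|$ and $1/\|Z^\perp\|$ stay bounded.

\subsection{How many omitted variables are too many?}\label{sec:lower}
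The factor $\log K$ in \eqref{eq:eps} is all that any method can gain. Let $\mathcal C_K(B)$ consist of the centered normal distributions of $(Y,Z,X_1,\dots,X_K)$ with unit variances, $\|Z^\perp\|^2\ge1/2$, and $\Pj Z=\X\gamma$ for some $\gamma$ with $\max_j|\gamma_j|\le B/\sqrt K$. Allow an estimator $\hat\beta$ to be any randomized function of $S$ and of the exact joint distribution of the observed variables, as though there were infinitely many subjects.

\begin{proposition}\label{prop:lower}
Fix $B>0$ and let $K\to\infty$.
\begin{enumerate}
\item[(i)] For every $\nu\in(0,\infty)$ there is $c>0$ such that, if $m\log K\le\nu K$, then
\[
\liminf_{K\to\infty}\ \inf_{\hat\beta}\ \sup_{\mathcal C_K(B)}\Prob(|\hat\beta-\beta|\ge c)\ge1/2 .
\]
This remains so if the covariates' correlation matrix is required to have all eigenvalues at least $1/2$.
\item[(ii)] For every $p\in(0,1)$ there is $c>0$ such that, if $m\le pK$, the displayed inequality holds with $c(\log K)^{-3/2}$ in place of $c$.
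\end{enumerate}
\end{proposition}

The proof is in the Appendix. Part (i) uses only the model of Section~\ref{sec:ex}, with some irrelevant covariates added. Together the two propositions give the main conclusion of the paper.

\begin{corollary}[The $m\log m$ law]\label{cor:law}
Fix $B$ and $a$, and let $K\to\infty$ with $m\le K$. Consider all problems in which $\|Y\|=\|Z\|=1$, $\|Z^\perp\|^2\ge1/2$ and $\Pj Z=\X\gamma$ for a $(B,a)$-diffuse $\gamma$. An estimator of $\beta$ that is consistent uniformly over these problems exists if and only if $K=o(m\log m)$.
\end{corollary}

\begin{proof}
If $K=o(m\log m)$, then $K/(m\log K)\to0$, and Proposition~\ref{prop:upper} and \eqref{eq:err} apply. Otherwise $m\log m=O(K)$ along a subsequence. Treating $m\le\sqrt K$ and $m>\sqrt K$ separately shows that $m\log K=O(K)$ there, and Proposition~\ref{prop:lower}(i) applies.
\end{proof}

\section{Sensitivity intervals}\label{sec:int}

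Now let the variables be columns of data on $n>K+2$ subjects. The long regression would report limits $\beta\pm q\SE(\beta)$, with $\SE(\beta)$ its conventional standard error. These limits can be enclosed without running it. Let $\sigma_S$ be the norm of the residual from the regression of $Y$ on $Z$ and the measured covariates.

\begin{proposition}\label{prop:int}
Under the conditions of Proposition~\ref{prop:upper}, fix $q\ge0$ and $\alpha\in(0,1)$. Put $c=\varepsilon(2/\alpha)^{1/2}$ and $\Gamma=\ip{\tilde Z}Z-c\|Z\|$. With probability at least $1-\alpha-1/K$,
\begin{equation}\label{eq:int}
\beta\pm q\SE(\beta)\ \subseteq\ \tilde\beta\pm\Bigl[\frac{c\|Y-\tilde\beta Z\|}{\Gamma}+\frac{q\sigma_S}{\{(n-K-2)\Gamma\}^{1/2}}\Bigr],
\end{equation}
where the right-hand side is read as the whole line if $\Gamma\le0$.
\end{proposition}

The short proof is deferred to the Appendix.

\begin{remarks}
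(a) The first term in brackets allows for the sampling of covariates, and the second for the sampling of subjects. In the setting of Corollary~\ref{cor:law}, the interval shrinks to a point when $K=o(m\log m)$ and $n-K\to\infty$. (b) The constant in \eqref{eq:eps} has not been optimized, and it is far too large for \eqref{eq:int} to be informative at the sizes of present studies. Some slowness is intrinsic: by Proposition~\ref{prop:lower}(ii), worst-case errors decline only logarithmically even when 99\% of the list is measured.
\end{remarks}

\subsection{What is left to speculation.}
Besides the sampling model, the analyst supplies $K$ and the diffuseness parameters $B$, $a$ and $\eta$. If only a range of values of $K$ can be defended, the union of the corresponding intervals retains the coverage guarantee. If the covariates' covariance matrix has eigenvalues at least $\lambda$, then the coefficients of $\Pj Z$ satisfy $|\gamma|_2\le\|Z\|/\sqrt\lambda$, which gives a scale for $B$. The omitted variables' joint confounding with treatment and their joint contribution to $R^2$, the two parameters of Hosman, Hansen and Holland (2010), need not be guessed.

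\subsection{Basis for the error bound.}\label{sec:basis}
With $D_t=I$ and no shrinkage, \eqref{eq:rec} would be the accelerated gradient method of Nesterov (1983), in the form given by Tseng (2008), for the regression of $T$ on all the covariates. Its squared error would be of order $\Lambda/d^2$, that is, $K/(m\log K)$. Sampling adds noise that grows geometrically with $t$. This can be tolerated for order $\log K$ steps if the iterates stay diffuse, but they need not stay so merely because $\gamma$ is diffuse. The quartic penalties enforce it, and their weights decrease fast enough that the penalty paid at each step covers the noise which that step causes later.

Two preliminary lemmas are proved in the Appendix. The first, in the spirit of Cohen et al.\ (2015), says that the pilot removes large eigenvalues. For a random vector $x$, write $\nf x=(\E|x|_4^4)^{1/4}$. Operator norms are always taken with respect to Hilbert space norms.

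\begin{lemma}\label{lem:pilot}
The event $\mathcal P=\{\|A\|\le1\}$ has probability at least $1-1/K$.
\end{lemma}

\begin{lemma}\label{lem:mom}
For a fixed vector $w$ and a fixed matrix $C$ with $K$ columns,
\[
\nf{C(D_t-I)w}\le3r\|C\|\,|w|_4 .
\]
If the pilot is fixed in $\mathcal P$ and $R$ is a polynomial in $A$, then
\[
\nf{RA(D_t-I)w}\le3\|R\|\,|w|_4 .
\]
\end{lemma}

The main lemma permits fewer steps and a perturbation $E$ of the input. Both allowances are needed only in Section~\ref{sec:ps}.

\begin{lemma}\label{lem:main}
Let $K$ be large, depending only on $a$, and run the construction with any $d$ satisfying $1\le d\le\lceil(a/6)\log K\rceil$. Fix a pilot in $\mathcal P$. There are linear maps $L_t\colon H\to\R^K$, determined by the pilot, with $L_0=0$, $\|L_t\|\le4^t$ and the following property. Let $T,E\in H$, with $|L_tE|_4\le\delta$ for all $t\le d$. Let $\gamma$ be $(B,a)$-diffuse, and put
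\[
\varepsilon_0^2=\|\Pj T-\X\gamma\|^2+8\Lambda B^2/d^2 .
\]
Then, writing $LE$ for the sequence $(L_tE)$,
\begin{equation}\label{eq:decomp}
\Res(T+E)=T^\perp+\Delta+\Xi+M\{E-\X u(LE)\},
\end{equation}
where $\Delta$ lies in the span of the covariates, $\E\|\Delta\|^2\le\varepsilon_0^2$, and $\nf{F\Xi}\le K^{-a/3}\varepsilon_0$ for every linear map $F$ of norm at most 1 from $H$ to any $\R^N$.
\end{lemma}

\begin{proof}
\emph{Separating the noise.} The coefficients of $w_t(x)$ lie in $[0,2]$. Hence the linear recursion $x_t=x_{t-1}-Aw_t(x)+f_t$, $x_0=0$, has solution $x_t=\sum_{s=1}^tR_{ts}f_s$, where $R_{ts}$ is a polynomial in $A$ with $\|R_{ts}\|\le4^{t-s}$. The bound follows by induction from $R_{ss}=I$ and $4^{i-1}+2(4^i-1)/3\le4^i$.

Let $v$ be the sequence \eqref{eq:rec} with input $T+E$, and put $\xi_t=(D_t-I)w_t(v)$ and $\tau_t=t/(2\Lambda)$. Let $e$ solve the linear recursion with $f_t=\tau_t\X^*ME-A\xi_t$. Then
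\[
e_t=L_tE+e_t',\qquad L_t=\sum_{s\le t}\tau_sR_{ts}\X^*M,\qquad e'_t=-\sum_{s\le t}R_{ts}A\xi_s .
\]
On $\mathcal P$ we have $\|M\X\|\le\Lambda^{1/2}$, so $\|L_t\|\le4^t$. The vector $w_s(v)$ is independent of $D_s$, and $\nf{w_s(v)}\le2\sum_{i<s}\nf{v_i}$. Lemma~\ref{lem:mom} therefore gives
\begin{equation}\label{eq:noise}
\nf{e_t'}\le3\sum_{s\le t}4^{t-s}\nf{w_s(v)}\le2\sum_{s<t}4^{t-s}\nf{v_s}.
\end{equation}

\emph{A pathwise inequality.} We study the auxiliary sequence $\bar v=v-e$, a device familiar from stochastic optimization [e.g., Mania et al.\ (2017)]. Put
\[
\varphi(x)=\tfrac12\ip{T-\X x}{M(T-\X x)},\qquad\omega_t=\sum_{s\le t}\tau_s=\frac{t(t+1)}{4\Lambda}.
\]
The Hessian of $\varphi$ is $\Lambda A\preceq\Lambda I$. Set $u_0=0$,
\[
u_t=\frac{\omega_{t-1}u_{t-1}+\tau_t\bar v_t}{\omega_t},\qquad
y_t=\frac{\omega_{t-1}u_{t-1}+\tau_t\bar v_{t-1}}{\omega_t}=\frac2t\,w_t(\bar v),
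\]
so that $u_d=u(\bar v)$. By the definition of $e$, the argument of $\Sh_t$ in \eqref{eq:rec} equals $\bar v_{t-1}-\tau_t\nabla\varphi(y_t)+e_t$. Thus, if $\ell_t\le\varphi$ denotes the affine function tangent to $\varphi$ at $y_t$, then $\bar v_t$ minimizes
\[
x\mapsto\tau_t\ell_t(x)+\tfrac12|x-\bar v_{t-1}|_2^2+\kappa_t|x+e_t|_4^4 .
\]
This function is 1-strongly convex, and comparison with its value at $\gamma$ gives
\[
\tau_t\ell_t(\bar v_t)+\tfrac12|\bar v_t-\bar v_{t-1}|_2^2+\kappa_t|v_t|_4^4
\le\tau_t\varphi(\gamma)+\tfrac12|\gamma-\bar v_{t-1}|_2^2-\tfrac12|\gamma-\bar v_t|_2^2+\kappa_t|\gamma+e_t|_4^4 .
\]
Also $u_t-y_t=\tau_t(\bar v_t-\bar v_{t-1})/\omega_t$ and $\Lambda\tau_t^2\le\omega_t$, whence
\[
\omega_t\varphi(u_t)\le\omega_t\ell_t(u_t)+\tfrac12\omega_t\Lambda|u_t-y_t|_2^2
\le\omega_{t-1}\varphi(u_{t-1})+\tau_t\ell_t(\bar v_t)+\tfrac12|\bar v_t-\bar v_{t-1}|_2^2 .
\]
Combining the last two displays and summing over $t$,
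\begin{equation}\label{eq:path}
\omega_d\{\varphi(u_d)-\varphi(\gamma)\}+\sum_{t=1}^d\kappa_t|v_t|_4^4\le\tfrac12B^2+\sum_{t=1}^d\kappa_t|\gamma+e_t|_4^4 .
\end{equation}

\emph{Absorbing the noise.} Put $b_t=\nf{v_t}/(20^t\delta)$. The sum on the left of \eqref{eq:path} has expectation $B^2\sum b_t^4$. By \eqref{eq:noise} and $|\gamma+L_tE|_4\le2\delta$,
\[
\frac{\nf{\gamma+e_t}}{20^t\delta}\le\frac2{20^t}+2\sum_{s<t}5^{-(t-s)}b_s .
\]
The last term is the convolution of $b$ with a kernel of total mass $1/2$. By Young's inequality and $(x+y)^4\le8x^4+8y^4$, the sum on the right of \eqref{eq:path} has expectation at most
\[
B^2\Bigl(128\sum_{t\ge1}20^{-4t}+\frac8{16}\sum_tb_t^4\Bigr)\le\tfrac12B^2+\tfrac12B^2\sum_tb_t^4 .
\]
Define $\Delta=M(\Pj T-\X u_d)$. We have $2\varphi(x)=\|T^\perp\|^2+\ip{\Pj T-\X x}{M(\Pj T-\X x)}$ and $M^2\preceq M\preceq I$, so
\[
2\{\varphi(u_d)-\varphi(\gamma)\}\ge\|\Delta\|^2-\|\Pj T-\X\gamma\|^2 .
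\]
Taking expectations in \eqref{eq:path} now yields
\begin{equation}\label{eq:key}
\omega_d\,\E\|\Delta\|^2+B^2\sum_tb_t^4\le2B^2+\omega_d\|\Pj T-\X\gamma\|^2\le\omega_d\varepsilon_0^2 .
\end{equation}
This proves the bound on $\Delta$. Since $\omega_d\varepsilon_0^2/B^2\ge1$ and $\omega_d\le d^2$, it also gives $b_t\le d\varepsilon_0/B$, that is,
\begin{equation}\label{eq:flat}
\nf{v_t}\le20^tK^{-a}d\,\varepsilon_0 .
\end{equation}

\emph{The remainder.} Substituting $v=\bar v+LE+e'$ in \eqref{eq:res} gives \eqref{eq:decomp}, with
\[
\Xi=-M\X u(e')-M\X(D_{d+1}-I)u(v).
\]
Apply the first part of Lemma~\ref{lem:mom} with $C=FM\X R_{ts}A$ and with $C=FM\X$, recalling that $r\le\Lambda$ and that $u(\cdot)$ is a convex combination. The summation in \eqref{eq:noise}, together with \eqref{eq:flat}, gives
\[
\nf{F\Xi}\le\bigl(\tfrac12+3\bigr)\Lambda^{3/2}20^dK^{-a}d\,\varepsilon_0 .
\]
Because $\log20<3$, we have $20^d\le20K^{a/2}$. By \eqref{eq:sizes}, the right-hand side is at most $K^{-a/3}\varepsilon_0$ for large $K$.
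\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Take $\mathcal P$ from Lemma~\ref{lem:pilot}, and assume $\|h\|=1$. Apply Lemma~\ref{lem:main} with $T=Z$, $E=0$ and $F=\ip\cdot h$. For each pilot in $\mathcal P$, the root mean square of $\ip{\tilde Z-Z^\perp}h=\ip{\Delta+\Xi}h$ is at most $2\varepsilon_0$. Finally, $8\Lambda/d^2\le(136/a)^2K/(m\log K)$, so $2\varepsilon_0\le\varepsilon$.
\end{proof}

\section{Extensions}

So far every covariate has had the same chance of being measured, and the target has been a least squares coefficient. Both features can be relaxed.

\subsection{Confounders that are always measured, or never.}
Some covariates are so obviously important that any study would record them. Replace all other variables by their residuals from regression on these. This changes neither $\beta$ nor the remaining coefficients in the regression of $Z$, and it does not increase norms. The results above then apply, with no diffuseness required of the covariates chosen on purpose.

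A critic may also name a confounder $W$ that had no chance of being measured. Suppose its $t$-statistic, in the regression of $Z$ on $W$ and the whole list, is at most $t_0$ in magnitude. By Proposition~3.1(i) of Hosman, Hansen and Holland (2010), adding $W$ leaves the confidence limits inside $\beta\pm q'\SE(\beta)$, where for $n>K+3$ one may take
\[
q'=\Bigl[t_0^2+q^2\Bigl(1+\frac{1+t_0^2}{n-K-3}\Bigr)\Bigr]^{1/2}.
\]
Using $q'$ in \eqref{eq:int} allows for both kinds of omission.

\subsection{Population effects.}
The tolerance $\eta$ allows diffuseness to be assumed of a population rather than of the data. In this subsection probabilities refer to the sampling of subjects as well.

\begin{corollary}
Let $n$ subjects be drawn independently from a population, and independently of $S$. Suppose $\E(Z|X)=\gamma_0+\X\gamma$ with $\gamma$ $(B,a)$-diffuse. Suppose that $\operatorname{Var}(Z|X)$ and the fourth moments of $Y$, $Z$ and the $X_j$ are uniformly bounded, and that $\E\operatorname{Var}(Z|X)$ is bounded away from zero. Let $K\to\infty$ with $K=o(m\log m)$ and $K=o(n)$. Compute $\tilde\beta$ from the centered data with standardized covariates, using in place of $B$ any $B_K\to\infty$ with $B_K^2K=o(m\log K)$. Then
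\[
\tilde\beta-\frac{\E\operatorname{Cov}(Y,Z|X)}{\E\operatorname{Var}(Z|X)}\to0\qquad\text{in probability.}
\]
\end{corollary}

\begin{proof}
Standardizing multiplies $\gamma_j$ by a sample standard deviation having bounded fourth moment. By Markov's inequality, the resulting vector is $(B_K,a)$-diffuse with probability tending to 1. Let $\zeta=Z-\E(Z|X)$. In the sample we may take $\eta=\|\Pj\zeta\|$, and $\E\eta^2=O(K/n)$. For $h=Y$ and $h=Z$, Proposition~\ref{prop:upper} and Chebyshev's inequality then give $\ip{\tilde Z}h=\ip{Z^\perp}h+o_P(1)=\E(\zeta h)+o_P(1)$.
\end{proof}

If $Z$ is binary and ignorable given the whole list, the ratio in the corollary is the average of the conditional treatment effects, weighted by $\operatorname{Var}(Z|X)$. Those effects may vary with $X$ in any way.

\subsection{Propensity scores depending on unmeasured covariates.}\label{sec:ps}
For a binary treatment, a logistic or probit model is more natural than a linear one. Let $\pi\colon\R\to(0,1)$ be a known nondecreasing 1-Lipschitz link. Take $H$ to be the square-integrable functions on the population, with the uncentered inner product. Let the $X_j$ have mean zero and variance at most 1, and let $\mathcal L$ be the span of $1,X_1,\dots,X_K$. For fixed $B\ge1$ and $a$, assume the following.
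\begin{enumerate}
\item[(A)] $Y=Y(Z)$, where the potential outcomes $Y(0)$ and $Y(1)$ have norm at most $B$ and are independent of $Z$ given $X_1,\dots,X_K$.
\item[(B)] The propensity score given all the covariates is $\pi(V)$, where $V=\gamma_0+\X\gamma$, $\|V\|\le B$ and $\gamma$ is $(B,a)$-diffuse.
\item[(C)] $\|f\|_{L^k}\le Bk\|f\|$ for every $f\in\mathcal L$ and every integer $k\ge2$.
\end{enumerate}
Condition (C) concerns tails and leaves correlations free. It holds for all normal covariates, and for all jointly log-concave ones once $B$ exceeds a universal constant.

\begin{proposition}\label{prop:ps}
Let $K\to\infty$. If $K=o(m\log m)$, there is a randomized function of the joint distribution of $(Y,Z,(X_j)_{j\in S})$ that estimates the population mean of $Y(1)-Y(0)$ consistently, uniformly over populations satisfying \textup{(A)--(C)}. For the probit link, such a function exists only if $K=o(m\log m)$.
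\end{proposition}

This is a statement about identification, in that the distribution of the observed variables is treated as known. The proof, in the Appendix, fits the full propensity model by repeated use of $\Res$.

\section{Summary}
When measured covariates are a random sample from a list on which treatment depends diffusely, $m$ of them suffice to adjust for $o(m\log m)$, and in general for no more. No restriction on the correlations among the covariates, or on the form of their relation to the outcome, enters this conclusion. It identifies a setting in which reasoning from measured to omitted confounders carries a guarantee, and a point beyond which no such reasoning can.

Random selection is an idealization, and the guarantee is no more credible than it is. The exact rate inside the threshold also remains open. With a fixed fraction of the list measured, the results here place the minimax error between the orders $(\log K)^{-3/2}$ and $(\log K)^{-1/2}$.

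\section*{Appendix: Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:pilot}]
We use the matrix Chernoff inequality [Tropp (2012), Theorem 1.1]. If independent positive semidefinite matrices of order at most $K$ have norms at most $\rho$, and their sum has expectation $\mu I$, then the sum has an eigenvalue below $\mu/2$ with probability at most $Ke^{-\mu/(8\rho)}$.

Work on the span of the covariates, and put $Q=\X\X^*+\Lambda I$. The $m_0$ operators
\[
Q^{-1/2}\{X_{J_l}\otimes X_{J_l}+(\Lambda/K)I\}Q^{-1/2}
\]
have mean $I/K$ and norm at most $1/\Lambda+1/K\le2/\Lambda$. So, except with probability $K\exp\{-m_0\Lambda/(16K)\}\le1/K$,
\[
M^{-1}-I+\frac{m_0\Lambda}KI\succeq\frac{m_0}{2K}(\X\X^*+\Lambda I).
\]
Since $2K/m_0\le\Lambda$, this implies $\X\X^*\preceq\Lambda M^{-1}$, which is equivalent to $\|A\|\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
Suppose the rows and columns of $C$ have squared length at most $\rho^2/r$, and its entries have magnitude at most $\rho/r$. The $i$th coordinate of $C(D_t-I)w$ is a sum of $m_1$ independent centered copies of $rC_{iJ}w_J$, with $J$ uniform. Its fourth moment is thus at most
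\[
3r^2\Bigl(\sum_jC_{ij}^2w_j^2\Bigr)^2+16r^3\sum_jC_{ij}^4w_j^4\le19r\rho^2\sum_jC_{ij}^2w_j^4,
\]
where the Cauchy--Schwarz inequality was used on the first term. Summing over $i$ gives $\nf{C(D_t-I)w}^4\le19\rho^4|w|_4^4\le(3\rho|w|_4)^4$.

Any $C$ satisfies the supposition with $\rho=r\|C\|$. For the symmetric matrix $C=RA$, note that $A^2\preceq A$ and $A_{jj}\le1/\Lambda\le1/r$. Its $j$th column has squared length at most $\|R\|^2A_{jj}$. Writing $C=A^{1/2}RA^{1/2}$ shows that $|C_{ij}|\le\|R\|(A_{ii}A_{jj})^{1/2}$. So $\rho=\|R\|$ serves.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:int}]
By Proposition~\ref{prop:upper} and Markov's inequality, with probability at least $1-\alpha-1/K$ we have $|\ip{\tilde Z-Z^\perp}h|\le c\|h\|$ for both $h=Z$ and $h=Y-\beta Z$. Assume this, and that $\Gamma>0$. The first inequality gives $\|Z^\perp\|^2\ge\Gamma$. The second gives
\[
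|\tilde\beta-\beta|\,\ip{\tilde Z}Z\le c\|Y-\tilde\beta Z\|+c|\tilde\beta-\beta|\,\|Z\|,
\]
so $|\tilde\beta-\beta|\le c\|Y-\tilde\beta Z\|/\Gamma$. Finally, $\SE(\beta)=\mathrm{df}^{-1/2}\sigma/\|Z^\perp\|$, where the long regression has $\mathrm{df}\ge n-K-2$ residual degrees of freedom and residual norm $\sigma\le\sigma_S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
In each part we give two priors on $\mathcal C_K(B)$. The distributions of the observations under them will be at total variation distance $o(1)$, while $\beta$ concentrates at two separated values. No test between the priors then has error probabilities summing to less than $1-o(1)$, and the assertion follows with a third of the separation as the error.

(i) Reveal each covariate independently with probability $p=2\nu/\log K$. With probability tending to 1 at least $m$ are revealed, and $m$ of these chosen at random form a simple random sample. It suffices to treat this experiment.

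We adapt a function used by Polyanskiy, Suresh and Wu (2017) for population recovery. With $\lambda=8\nu$, let
\[
f(z)=(1-z)^6\exp\Bigl(\lambda-\frac\lambda{1-z}\Bigr)=\sum_{j\ge0}c_jz^j,\qquad|z|<1 .
\]
On the disk $\operatorname{Re}\{1/(1-z)\}\ge1/2$, so $f'''$ is bounded. By Parseval's identity $\sum j^6c_j^2<\infty$, and hence $\sum j^2|c_j|<\infty$. The $c_j$ are real, $c_0=1$, and letting $z\uparrow1$ in $f$ and $f'$ gives $\sum c_j=\sum jc_j=0$. Dividing the positive and negative parts of $(c_j)$ by $c_*=\frac12\sum|c_j|$ therefore gives two distributions $P^+$ and $P^-$ on the nonnegative integers, with finite variances and a common mean $\mu>0$. The means $v^\pm$ of $1/(1+N)$ under $N\sim P^\pm$ satisfy
\[
v^+-v^-=c_*^{-1}\int_0^1f(z)\,dz>0 .
\]

Take the model of Section~\ref{sec:ex} with $k=\lfloor K/(2\mu)\rfloor$, drawing the $N_i$ independently from $P^+$ under one prior and from $P^-$ under the other. Complete the list with $K'=K-\sum N_i$ standard normal covariates independent of everything else, and shuffle the labels uniformly. On the event $K'<K/4$, which has probability $O(1/K)$, reset all $N_i$ to zero. An indicator of trait $i$ has coefficient $\theta(2/k)^{1/2}/(1+N_i)\le2\theta(\mu/K)^{1/2}$ in the regression of $Z$. Any fixed $\theta$ with $0<\theta\le\min\{1/2,B/(2\sqrt\mu)\}$ thus puts the model in $\mathcal C_K(B)$, and the covariates' correlation matrix has eigenvalues at least $1/2$. By \eqref{eq:exbeta} and the law of large numbers, $\beta$ converges in probability to different limits under the two priors.

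Up to a randomization that is the same under both priors, the observations are determined by the number of revealed indicators of each trait and the number of revealed irrelevant covariates. We may disregard the resetting. For one trait, the generating functions of the count under the two priors differ by $g(z)/c_*$, where
\[
g(z)=f(1-p+pz)=p^6(1-z)^6\exp\Bigl(\lambda-\frac\lambda{p(1-z)}\Bigr).
\]
On the disk, $g$ and $g'$ are $O(e^{-\lambda/(2p)})=O(K^{-2})$. By Parseval and Cauchy--Schwarz, the absolute coefficients of $g$ sum to at most $|g(0)|+2\sup|g'|$. The two laws of the vector of $k$ counts are therefore at distance $O(1/K)$.

Given the $N_i$, the number of revealed irrelevant covariates is $\operatorname{Bin}(K',p)$, independent of those counts. For $j\ge K/4$, the distance between $\operatorname{Bin}(j,p)$ and $\operatorname{Bin}(j+1,p)$ is $p$ times the largest atom of the former, which is $O((p/K)^{1/2})$. Put $K_0=\lceil K-k\mu\rceil$. Under either prior $\E|K'-K_0|=O(K^{1/2})$. Replacing this number by an independent $\operatorname{Bin}(K_0,p)$ variable thus changes either joint law by $O(p^{1/2})=o(1)$, and (i) follows.

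(ii) Let $L=\lceil2\log K/\log(1/p)\rceil$ and $k=\lfloor K/L\rfloor$. Form $k$ independent blocks. Each is built from independent standard normals $W_1,\dots,W_L$ and consists of the covariates
\[
(W_l-s_lW_{l+1})/\sqrt2,\qquad l=1,\dots,L,\quad W_{L+1}=W_1 .
\]
The signs $s_l=\pm1$ are uniform subject to their product being $+1$ in every block under one prior, and $-1$ in every block under the other. Complete the list with irrelevant covariates. Define $Y$ and $Z$ by \eqref{eq:ex}, with $U_i$ the variable $W_1$ of block $i$ and $\theta=\min(B,1)/(2\sqrt L)$. Except with probability $kp^L\le1/K$, every block has an unmeasured member. The signs belonging to measured covariates are then independent and uniform under both priors, so the observations have the same law.

To compute $\beta$, change the signs of $W_2,\dots,W_L$ and of the covariates so that $s_1=\dots=s_{L-1}=1$. If the product is $-1$, then $W_1$ is the sum of the block's covariates divided by $\sqrt2$, and $\beta=0$. If it is $+1$, the residual of $W_1$ is the average of the $W_l$, of variance $1/L$, and its projection has coefficients $\sqrt2(1-l/L)$. Then $\beta=(\theta/L)/(1-\theta^2+\theta^2/L)\ge\theta/L$, which is of order $(\log K)^{-3/2}$. In both cases $|\gamma_j|\le\theta(2/k)^{1/2}\le B/\sqrt K$, as required.
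\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ps}]
For sufficiency, fix any sequence of populations satisfying (A)--(C), with $\nu=m\log K/K\to\infty$. Here $\E$ and $\Prob$ refer only to the draws of covariates. We shall call $\Res$ a bounded number of times. Each call uses $\lceil m\nu^{-1/2}\rceil$ fresh draws in place of $m$, and $d=\lceil\nu^{-1/8}\log K\rceil$. The $m$ available draws eventually suffice for all calls, Lemma~\ref{lem:main} applies to each, and
\[
\Lambda/d^2\to0,\qquad\Lambda\,20^d=K^{o(1)}.
\]

We first record a crude bound. On $\mathcal P$, a variance calculation gives $\E|AD_tw|_2^2\le2|w|_2^2$ and $\E|D_tw|_2^2\le(1+r)|w|_2^2$. Since $\Sh_t$ shrinks, the numbers $n_t=(\E|v_t|_2^2)^{1/2}$ for a fixed input $T$ satisfy
\[
n_t\le n_{t-1}+t\|T\|/2+2\sqrt2\sum_{s<t}n_s .
\]
By induction $n_t\le5^t\|T\|$, and hence, given a pilot in $\mathcal P$,
\begin{equation}\label{eq:crude}
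(\E\|\Res(T)\|^2)^{1/2}\le3\Lambda5^d\|T\|=K^{o(1)}\|T\| .
\end{equation}

Call a random element $E$ of $H$ \emph{faint}, of order $c>0$, if $\sup_F\Prob(|FE|_4>K^{-c})\to0$, the supremum being over linear maps of norm at most 1 from $H$ to any $\R^N$. At the cost of halving the order, faintness is preserved by sums of boundedly many terms, and by linear maps that are independent of $E$ and have norm at most $K^{o(1)}$ in probability. It is unaffected by changes on events of vanishing probability.

A \emph{surrogate} for a nonrandom $\bar T\in H$ is a random function $\hat T$ of the observed variables, computed with boundedly many calls, such that $\|\hat T\|\le K^{o(1)}$ in probability and
\[
\hat T=T+E,\qquad\E T=\bar T,\qquad\E\|T\|^2=O(1),\qquad E\text{ faint}.
\]
The decomposition need not be computable. Call the surrogate \emph{linear} if $T$ and $E$ lie in $\mathcal L$. Linear combinations of surrogates are surrogates, and $1$ and $Z$ are surrogates for themselves. Averaging a fixed number of independent copies makes $\E\|T-\bar T\|^2$ as small as desired. Below, all implied constants and orders of faintness depend only on $\pi$, $B$, $a$ and the accuracy sought, so the procedure does not depend on the population.

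\emph{Step 1. If $\bar U$ has a linear surrogate, $\psi$ is bounded and continuous, and $\epsilon>0$, then some element within $\epsilon$ of $\psi(\bar U)$ has a surrogate.} Let $\hat U_i=U_i+E_i$ be independent copies of the surrogate. By (C) and H\"older's inequality, the pointwise product is a bounded multilinear map from $\mathcal L^k$ to $H$, with bound depending only on $B$ and $k$. So $U_1\cdots U_k$ has mean $\bar U^k$ and bounded second moment, and $\|\hat U_1\cdots\hat U_k\|\le K^{o(1)}$ in probability. Moreover,
\[
\hat U_1\cdots\hat U_k-U_1\cdots U_k=\sum_{i=1}^kU_1\cdots U_{i-1}E_i\hat U_{i+1}\cdots\hat U_k .
\]
Each term is the image of $E_i$ under an independent linear map of norm at most $K^{o(1)}$ in probability, and so is faint. Hence every fixed polynomial in $\bar U$ has a surrogate.

By (C) and $\|\bar U\|=O(1)$, we have $\|e^{c|\bar U|}\|\le2$ for a constant $c>0$. Bernstein's weighted approximation theorem states that a continuous $\psi$ with $\psi(x)e^{-c|x|}\to0$ as $|x|\to\infty$ can be approximated by polynomials in the norm $\sup_x|\cdot|e^{-c|x|}$ [see Lubinsky (2007), Section 1]. A polynomial within $\epsilon/2$ of $\psi$ in that norm completes the step.

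\emph{Step 2. If $\bar T$ has a surrogate, $0<s\le1$ and $\epsilon>0$, then some $\bar W$ with a linear surrogate satisfies $\|\bar T-\bar W\|^2\le\|\bar T-sV\|^2+\epsilon$ for large $K$.} Arrange that $\E\|T-\bar T\|^2\le\epsilon/2$, and let $c$ be the order of $E$. Let a subscript 0 denote subtraction of the population mean. Put
\[
\hat W=\hat T-\Res(\hat T_0),
\]
running the construction with exponent $\min(a,c/2)$ in place of $a$. By \eqref{eq:res} and \eqref{eq:crude}, $\hat W$ lies in $\mathcal L$ and has norm at most $K^{o(1)}$ in probability.

Let $\mathcal G$ be the event that the new pilot is in $\mathcal P$ and $|L_tE_0|_4\le\delta$ for all $t$. On $\mathcal P$ the stacked map $(L_1,\dots,L_d)$ has norm at most $K^{o(1)}$, and it is independent of $E$. As $\delta\ge K^{-c/2}$, it follows that $\Prob(\mathcal G)\to1$. On $\mathcal G$, condition on the earlier draws and the new pilot, apply Lemma~\ref{lem:main} to $T_0$, $E_0$ and $s\gamma$, and define $W=T-T_0^\perp-\Delta$. Off $\mathcal G$, define $W=sV$. In either case $W\in\mathcal L$. On $\mathcal G$,
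\[
\hat W-W=E-M\{E_0-\X u(LE_0)\}-\Xi .
\]
The terms in $E$ are faint by the closure properties above. The term $\Xi$ is faint by Markov's inequality, since $\varepsilon_0=O_P(1)$. Also on $\mathcal G$, the conditional mean of $\|T-W\|^2=\|T_0^\perp\|^2+\|\Delta\|^2$ is at most
\[
\|T_0-s\X\gamma\|^2+8\Lambda B^2/d^2\le\|T-sV\|^2+o(1).
\]
Thus $\E\|T-W\|^2\le\|\bar T-sV\|^2+\epsilon/2+o(1)$. This bounds $\E\|W\|^2$, and Jensen's inequality gives the claim for $\bar W=\E W$.

\emph{Step 3. For every $\epsilon>0$, some $\bar V$ with a linear surrogate satisfies $\|\pi(\bar V)-\pi(V)\|\le\epsilon$ for large $K$.} We use a relaxed greedy iteration, as in Zhang (2003). Let $\Psi'=\pi$, and let $\ell(f)$ be the population mean of $\Psi(f)-Zf$. This functional is convex, with 1-Lipschitz gradient $\pi(f)-Z$. For $f\in\mathcal L$, (B) shows that $\ell(f)-\ell(V)$ is the mean of $\Psi(f)-\Psi(V)-\pi(V)(f-V)$. As $\pi$ is nondecreasing and 1-Lipschitz,
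\begin{equation}\label{eq:breg}
\tfrac12\|\pi(f)-\pi(V)\|^2\le\ell(f)-\ell(V)\le\tfrac12\|f-V\|^2 .
\end{equation}
Fix $s\in(0,1)$ and start from $V_0=0$. Given $V_t$ with a linear surrogate, put $\bar U=(1-s)V_t$ and $G=Z-\pi(\bar U)$, so that $\|G\|\le1$. Steps 1 and 2, with small enough tolerances, supply $\bar W$ with a linear surrogate and $\|G-\bar W\|^2\le\|G-sV\|^2+s^2$. Then $V_{t+1}=\bar U+\bar W$ has a linear surrogate, and
\begin{align*}
\ell(V_{t+1})&\le\ell(\bar U)+\tfrac12\bigl(\|G-\bar W\|^2-\|G\|^2\bigr)
\le\ell(\bar U)-s\ip GV+\tfrac12s^2(B^2+1)\\
&\le\ell(\bar U+sV)+s^2B^2\le(1-s)\ell(V_t)+s\ell(V)+s^2B^2 .
\end{align*}
Hence $\ell(V_t)-\ell(V)\le\{(1-s)^t+s\}B^2$. Take $s$ small, then $t$ large, and apply \eqref{eq:breg}.

\emph{Step 4. Weighting.} For a constant $C$ let $\psi=\min(1/\pi,C)$. By (A) and (B), $\ip{\psi(V)}{ZY}$ is the mean of $Y(1)\min\{1,C\pi(V)\}$. As $C\to\infty$ this tends to the mean of $Y(1)$, uniformly over populations, because $\|Y(1)\|\le B$, $\|V\|\le B$ and $\pi$ is positive and nondecreasing.

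Since $\psi$ is a $C^2$-Lipschitz function of $\pi$, Steps 3 and 1 and averaging give a surrogate $\hat T=T+E$ with $\E\|T-\psi(V)\|^2$ as small as desired. Faintness gives $\ip E{ZY}=o_P(1)$. So the observable quantity $\ip{\hat T}{ZY}$ estimates the mean of $Y(1)$ to any prescribed accuracy, with any prescribed probability less than 1, for large $K$. The mean of $Y(0)$ is treated in the same way, using $1-\pi$ and $(1-Z)Y$. The sequence of populations was arbitrary, so these statements hold uniformly. Letting the prescribed tolerances tend to zero slowly enough gives a uniformly consistent estimator.

\emph{Necessity.} As in Corollary~\ref{cor:law}, pass to a subsequence on which $m\log K=O(K)$. Take the priors from the proof of Proposition~\ref{prop:lower}(i), and replace $Z$ by the indicator that it is positive. The observations remain asymptotically indistinguishable. With $v$ as in \eqref{eq:exbeta} for the whole list, and $\sigma^2=1-\theta^2+\theta^2v$, the propensity score is $\Phi(V)$, where $V=\theta\Pj U/\sigma$ is normal with mean zero and variance $\theta^2(1-v)/\sigma^2$.

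Given the covariates, draw $Y(z)$ independently of $Z$ from the conditional law of $U$ given the covariates and $Z=z$. This preserves the joint law of $Y$, $Z$ and the covariates. By the formulas for moments of a truncated normal, the $Y(z)$ have uniformly bounded second moments, and the average effect is $\theta v/\sigma$ times the mean of
\[
\frac{\Phi'(V)}{\Phi(V)\{1-\Phi(V)\}} .
\]
This ratio grows at most linearly in $|V|$. The average effect is therefore a continuous function of $v$, and after division by $\theta$ it tends to $4\Phi'(0)v$ as $\theta\to0$. For small fixed $\theta$ it takes different values at $v^+$ and $v^-$. For such $\theta$, (B) and (C) hold, and so does (A) once $Y$ is multiplied by a small constant. No uniformly consistent estimator can exist.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Altonji, J. G., Conley, T., Elder, T. E. and Taber, C. R. (2011). Methods for using selection on observed variables to address selection on unobserved variables. Working paper.

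Altonji, J. G., Elder, T. E. and Taber, C. R. (2005). Selection on observed and unobserved variables: Assessing the effectiveness of Catholic schools. \emph{J. Political Economy} \textbf{113} 151--184.

Cinelli, C. and Hazlett, C. (2020). Making sense of sensitivity: Extending omitted variable bias. \emph{J. Roy. Statist. Soc. Ser. B} \textbf{82} 39--67.

Cohen, M. B., Lee, Y. T., Musco, C., Musco, C., Peng, R. and Sidford, A. (2015). Uniform sampling for matrix approximation. In \emph{Innovations in Theoretical Computer Science}.

Cornfield, J., Haenszel, W., Hammond, E. C., Lilienfeld, A. M., Shimkin, M. B. and Wynder, E. L. (1959). Smoking and lung cancer: Recent evidence and a discussion of some questions. \emph{J. Natl. Cancer Inst.} \textbf{22} 173--203.

Diegert, P., Masten, M. A. and Poirier, A. (2022). Assessing omitted variable bias when the controls are endogenous. arXiv:2206.02303.

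Diegert, P., Masten, M. A. and Poirier, A. (2025). An axiomatic approach to comparing sensitivity parameters. arXiv:2504.21106.

Good, I. J. and Toulmin, G. H. (1956). The number of new species, and the increase in population coverage, when a sample is increased. \emph{Biometrika} \textbf{43} 45--63.

Hosman, C. A., Hansen, B. B. and Holland, P. W. (2010). The sensitivity of linear regression coefficients' confidence limits to the omission of a confounder. \emph{Ann. Appl. Statist.} \textbf{4} 849--870.

Imbens, G. W. (2003). Sensitivity to exogeneity assumptions in program evaluation. \emph{Amer. Econ. Rev.} \textbf{93} 126--132.

Kong, W. and Valiant, G. (2018). Estimating learnability in the sublinear data regime. arXiv:1805.01626.

Lubinsky, D. S. (2007). A survey of weighted polynomial approximation with exponential weights. \emph{Surv. Approx. Theory} \textbf{3} 1--105.

Mania, H., Pan, X., Papailiopoulos, D., Recht, B., Ramchandran, K. and Jordan, M. I. (2017). Perturbed iterate analysis for asynchronous stochastic optimization. \emph{SIAM J. Optim.} \textbf{27} 2202--2229.

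Nesterov, Y. (1983). A method of solving a convex programming problem with convergence rate $O(1/k^2)$. \emph{Soviet Math. Dokl.} \textbf{27} 372--376.

Orlitsky, A., Suresh, A. T. and Wu, Y. (2016). Optimal prediction of the number of unseen species. \emph{Proc. Natl. Acad. Sci. USA} \textbf{113} 13283--13288.

Oster, E. (2019). Unobservable selection and coefficient stability: Theory and evidence. \emph{J. Bus. Econom. Statist.} \textbf{37} 187--204.

Polyanskiy, Y., Suresh, A. T. and Wu, Y. (2017). Sample complexity of population recovery. arXiv:1702.05574.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} \textbf{12} 389--434.

Tseng, P. (2008). On accelerated proximal gradient methods for convex-concave optimization. Manuscript, Univ. Washington.

Valiant, G. and Valiant, P. (2011). Estimating the unseen: An $n/\log(n)$-sample estimator for entropy and support size, shown optimal via new CLTs. In \emph{Proc. 43rd ACM Symposium on Theory of Computing} 685--694.

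Wu, Y. and Yang, P. (2018). Sample complexity of the distinct elements problem. \emph{Math. Stat. Learn.} \textbf{1} 37--72.

Zhang, T. (2003). Sequential greedy approximation for certain convex optimization problems. \emph{IEEE Trans. Inform. Theory} \textbf{49} 682--691.

\endgroup
\end{document}
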